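\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{observ}[theorem]{Observation}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\aaa}{\boldsymbol{a}}
\newcommand{\rr}{\boldsymbol{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Normal forms for APR tilts]{Normal forms for APR tilts and graded quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mizuno's theorem, which describes the endomorphism algebra of an
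APR tilting module by mutation of a graded quiver with potential. Endomorphisms and paths
are put into the same normal form, and the isomorphism is read off from it.
As an application, we show that Mizuno's condition on the injective dimension is necessary
as well as sufficient, and we write down the relations to be added when it fails.
\end{abstract}
\maketitle

\section{Introduction}
A tilting module gives a derived equivalence between an algebra and an endomorphism algebra.
In order to compute with such an equivalence, one needs a quiver and relations for the
second algebra. The model case is an APR tilting module \cite{APR} over a path algebra, where
the answer is the reflected quiver of Bernstein-Gelfand-Ponomarev \cite{BGP}.

Mizuno showed that, in the presence of relations, the role of reflection is taken by the
mutation of quivers with potential (QPs) of Derksen-Weyman-Zelevinsky \cite{DWZ}.
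An algebra $\Lambda$ is encoded by a QP with a cut $(Q_\Lambda,W_\Lambda,C_\Lambda)$, and the
result is as follows.

\begin{theorem}[{\cite[Theorem 3.1]{M}}; Theorem \ref{main} below]\label{intro}
Let $\Lambda$ be a finite dimensional algebra given by a quiver and a minimal set of relations,
and let $T_k$ be the APR tilting module at a source $k$. If $\id P_k\leq2$, then
\[\End_\Lambda(T_k)\cong\PP(\widetilde{\mu}_k(Q_\Lambda,W_\Lambda,C_\Lambda)).\]
\end{theorem}

The proof in \cite{M} applies a criterion of Buan-Iyama-Reiten-Smith \cite{BIRSm}, which asks for
a projective presentation of the radical of every indecomposable projective
$\End_\Lambda(T_k)$-module. These presentations are established in five lemmas, by means of an
almost split sequence, Auslander-Reiten duality, a mapping cone and several diagram chases.

The purpose of this paper is to give a proof which needs none of these tools.
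Let $B$ be the algebra obtained from $\Lambda$ by deleting the vertex $k$.
We proceed in two steps.
\begin{itemize}
\item[1.] An endomorphism of $T_k$ is described uniquely by a scalar and a matrix over $B$,
because $T_k$ is a projective module divided by a line (Lemma \ref{endo}).
\item[2.] The same data describe all elements of the mutated algebra, because its relations
remove every passage of a path through $k$ (Lemma \ref{path}).
\end{itemize}
The only homological input is the beginning of the minimal projective resolution of one simple
module, and we include a proof of it. The two steps also show that the converse of
Theorem \ref{intro} holds (Theorem \ref{converse}).

We make two remarks on earlier work. First, the homomorphism between the two algebras is the
one used in \cite[Section 3.3]{M}; our contribution is the proof that it is bijective.
Separating $k$ from $B$ is the usual triangular matrix point of view on APR tilting. It is taken,
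for example, by Li \cite[Section 2]{L}, who computes the morphisms from $\tau^-P_k$ to
projective modules from the same presentation as we do.
Secondly, there are mutation rules for other situations. Fei \cite{Fe} extended
Mizuno's theorem to BB tilting modules, in the setting of polynomial potentials on quivers without
loops and 2-cycles. Oppermann \cite{O} described silting mutation of dg quivers, which applies to
$\Lambda$ once a dg resolution has been chosen, and Fosse \cite{Fo} gave a procedure for tilting
mutation of quivers with relations. We do not use these results, and we treat only APR tilting.

\subsection*{Notation and convention}
Throughout, $K$ is a field and $D=\Hom_K(-,K)$. Modules are finitely generated, and are left
modules unless we say otherwise. Both paths and morphisms are composed from left to right.
A path $p$ runs from $s(p)$ to $t(p)$, and $e_i$ is the trivial path at $i$.
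We put $P_i=\Lambda e_i$ and identify $\Hom_\Lambda(P_i,P_j)$ with $e_i\Lambda e_j$, acting by
right multiplication. Projective and injective dimensions are written $\pd$ and $\id$.

\section{Background}
This section collects the definitions needed to state the theorem, together with one standard lemma.

\subsection{Quivers with potential}
Our terminology comes from \cite{DWZ}.

$\bullet$ Let $Q$ be a finite quiver; loops and 2-cycles are allowed. The \emph{complete path algebra}
$\widehat{KQ}$ consists of the possibly infinite linear combinations of paths. We write $\mm$ for
the ideal generated by the arrows, and a bar for closure in the $\mm$-adic topology.

$\bullet$ A \emph{QP} is a pair $(Q,W)$, where $W\in\widehat{KQ}$ is a combination of cycles of length at
least 2. The \emph{cyclic derivative} $\partial_a$ is the continuous linear map sending a cycle
$a_1\cdots a_d$ to $\sum_{a_i=a}a_{i+1}\cdots a_da_1\cdots a_{i-1}$.

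$\bullet$ Let $k$ be a vertex without loops, at which no cycle of $W$ starts.
The QP $\widetilde{\mu}_k(Q,W)=(Q',W')$ is formed as follows. For each path $ba$ of length 2 with middle
vertex $k$, add an arrow $[ba]:s(b)\to t(a)$. Then replace each arrow $c$ incident to $k$ by an
opposite arrow $c^*$. Finally put $W'=[W]+\sum_{ba}[ba]a^*b^*$, where $[W]$ arises from $W$ by
substituting $[ba]$ for each such $ba$.

\subsection{Truncated Jacobian algebras}

\begin{defi}[\cite{HI}]
A \emph{cut} of $(Q,W)$ is a set $C$ of arrows such that $W$ is homogeneous of degree 1 when the arrows
in $C$ have degree 1 and the others have degree 0. Let $Q_C$ be $Q$ with the arrows in $C$ removed.
The \emph{truncated Jacobian algebra} is
\[\PP(Q,W,C)=\widehat{KQ_C}/\overline{\langle\partial_cW\mid c\in C\rangle}.\]
\end{defi}

A \emph{relation} from $i$ to $j$ is an element of $e_i\mm^2e_j$. A set $R$ of relations is
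\emph{minimal} if no $r\in R$ lies in $\overline{\langle R\setminus\{r\}\rangle}$.
From now on, $R$ is a minimal set of relations, $I=\overline{\langle R\rangle}$, and
$\Lambda=\widehat{KQ}/I$ is finite dimensional. The descending chain of ideals $I+\mm^j$ is then
eventually constant and has intersection $I$. We may therefore fix $n\geq1$ with $\mm^n\subset I$.

\begin{defi}[\cite{K}]
The quiver $Q_\Lambda$ is obtained from $Q$ by adding an arrow $\rho_r:t(r)\to s(r)$ for each $r\in R$.
We put $W_\Lambda=\sum_{r\in R}\rho_rr$ and $C_\Lambda=\{\rho_r\mid r\in R\}$.
\end{defi}

Let $Q(k,-)$ and $R(k,-)$ be the sets of arrows and of relations in $R$ starting at a vertex $k$.
Each $r\in R(k,-)$ has a unique expression
\[r=\sum_{a\in Q(k,-)}a\,r_a,\qquad r_a\in e_{t(a)}\mm e_{t(r)}.\]
Let $\aaa$ be the row $(a)_{a\in Q(k,-)}$ and $\rr$ the matrix with $(a,r)$-entry $r_a$.
The next lemma is well known (cf. \cite{B}, \cite[Section 3]{BIRSm}).

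\begin{lemm}\label{resolution}
The set $R$ is finite, and the minimal projective resolution of the simple right $\Lambda$-module at $k$
begins with
\[\bigoplus_{r\in R(k,-)}e_{t(r)}\Lambda\xrightarrow{\ \rr\cdot\ }
\bigoplus_{a\in Q(k,-)}e_{t(a)}\Lambda\xrightarrow{\ \aaa\cdot\ }e_k\Lambda.\]
\end{lemm}

\begin{proof}
Put $I'=\mm I+I\mm$, which contains $\mm^{n+1}$. Since $I\subset\langle R\rangle+\mm^{n+1}$, the set $R$
spans the finite dimensional space $I/I'$. If a proper subset $R'$ also spanned it, then iterating the
equality $I=\langle R'\rangle+\mm I+I\mm$ would give $I\subset\langle R'\rangle+\mm^j$ for all $j$,
contrary to minimality. So $R$ is a basis of $I/I'$.

The map $(x_a)_a\mapsto\sum_aax_a$ identifies the middle term with $e_k\mm/e_k\mm I$. Hence the image
of $\aaa\cdot$ is the radical of $e_k\Lambda$, and its kernel is $N=e_kI/e_k\mm I$. As $I\subset\mm^2$,
this kernel lies in the radical. The top of $N$ is $e_kI/e_kI'$, and $\rr\cdot$ sends the generators
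$e_{t(r)}$ to its basis $R(k,-)$. Thus $\rr\cdot$ is a projective cover of $N$.
\end{proof}

\subsection{APR tilting modules}

\begin{defi}[\cite{APR}]
Let $k$ be a source of $Q$, so that $P_k=Ke_k$ is simple. Suppose that $P_k$ is not injective,
that is, $Q(k,-)\neq\emptyset$. The \emph{APR tilting module} at $k$ is
$T_k=\tau^-P_k\oplus\Lambda/P_k$, where $\tau^-=\Tr D$.
\end{defi}

Here $\Tr M$ is the cokernel of the map obtained by applying $\Hom_{\Lambda^{\rm op}}(-,\Lambda)$ to a
minimal projective presentation of the right module $M$.

\section{Main theorem}

\subsection{Main result}
Let $k$ be a source of $Q$ with $P_k$ non-injective. Let $Q^\circ$ be the full subquiver of $Q$ on the
other vertices, and put $R^\circ=R\setminus R(k,-)$. The elements of $R^\circ$ and all the $r_a$ belong
to $\widehat{KQ^\circ}$. Unless another range is given, the indices $a$ and $r$ now run over $Q(k,-)$
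and $R(k,-)$.

In $Q_\Lambda$, the arrows leaving $k$ are the $a$ and the arrows entering $k$ are the $\rho_r$.
Therefore $\widetilde{\mu}_k(Q_\Lambda,W_\Lambda)=(Q',W')$ has the potential
\[W'=\sum_{r\in R^\circ}\rho_rr+\sum_{a,r}[\rho_ra]\,(r_a+a^*\rho_r^*).\]
As in \cite{M}, we put $\widetilde{\mu}_k(Q_\Lambda,W_\Lambda,C_\Lambda)=(Q',W',C')$, where the cut
$C'$ consists of the $\rho_r$ with $r\in R^\circ$ and all the $[\rho_ra]$. This is the grading given by
the left mutation of Amiot-Oppermann \cite{AO}.

The quiver $Q^*=Q'_{C'}$ consists of $Q^\circ$, the vertex $k$, and the arrows $a^*:t(a)\to k$ and
$\rho_r^*:k\to t(r)$. The truncated Jacobian algebra is
\[\Gamma:=\PP(Q',W',C')=\widehat{KQ^*}\big/\,
\overline{\langle\,R^\circ\cup\{a^*\rho_r^*+r_a\}_{a,r}\,\rangle}.\]

\begin{theorem}[Mizuno]\label{main}
Let $\Lambda=\widehat{KQ}/\overline{\langle R\rangle}$ be finite dimensional, with $R$ a minimal set of
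relations, and let $T_k$ be the APR tilting module at a source $k$. If $\id P_k\leq2$, then there is an
isomorphism of algebras
\[\End_\Lambda(T_k)\cong\PP(\widetilde{\mu}_k(Q_\Lambda,W_\Lambda,C_\Lambda)).\]
\end{theorem}

\begin{remk}
The hypothesis holds whenever $\Lambda$ has global dimension at most 2. The theorem is also stated in
\cite{M} with the reduced part $\mu_k^L(Q_\Lambda,W_\Lambda,C_\Lambda)$ on the right-hand side.
By definition, this differs from $(Q',W',C')$ by a graded right-equivalence and a trivial direct summand.
Neither affects the truncated Jacobian algebra, so the two statements are equivalent.
\end{remk}

\subsection{Examples}
We illustrate the normal forms on two examples taken from \cite[Section 3.2]{M}.

\begin{exam}
If $R=\emptyset$, then $\Gamma$ is the path algebra of the reflected quiver. Its paths are $e_k$, the
paths $q$ of $Q^\circ$, and the paths $qa^*$.
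\end{exam}

\begin{exam}
Let $Q$ be $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4$ with one more arrow $d:1\to4$, and let
$R=\{abc\}$ and $k=1$. The relations of $\Gamma$ are $a^*\rho^*=-bc$ and $d^*\rho^*=0$. They remove every
passage through the vertex 1, so $\Gamma$ is spanned by $e_1$ and the following paths.
\[\begin{array}{l|l|l}
&\text{ending at }1&\text{ending in }Q^\circ\\\hline
\text{starting at }1&\rho^*d^*&\rho^*\\
\text{starting in }Q^\circ&a^*,\ d^*,\ cd^*,\ bcd^*&e_2,\ e_3,\ e_4,\ b,\ c,\ bc
\end{array}\]
The proof below shows that these 13 elements are sent to a basis of $\End_\Lambda(T_1)$.
The four boxes are the four blocks of the space $H$ defined there.
\end{exam}

\subsection{Proof of main theorem}
We do not assume $\id P_k\leq2$ except where we say so. Put $\ep=1-e_k$ and
\[P=\Lambda\ep,\qquad U=\bigoplus_aP_{t(a)},\qquad V=\bigoplus_rP_{t(r)},\qquad
X=\tau^-P_k,\qquad T=T_k=X\oplus P.\]
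As $k$ is a source, $x\mapsto\ep x$ is a continuous algebra retraction of $\widehat{KQ}$ onto
$\widehat{KQ^\circ}$, which kills $R(k,-)$ and fixes $R^\circ$. Hence
\[B:=\End_\Lambda(P)=\ep\Lambda\ep=\widehat{KQ^\circ}/\overline{\langle R^\circ\rangle}.\]

\begin{observ}\label{observ}
Consider the complex $P_k\xrightarrow{\aaa}U\xrightarrow{\rr}V$. By Lemma \ref{resolution}, the functor
$\Hom_\Lambda(-,\Lambda)$ turns it into the beginning of the minimal projective resolution of the simple
right module $DP_k$. Therefore $X=\Tr DP_k$ is the cokernel of $\aaa$. Let $g:U\to X$ be the projection,
and define $f:X\to V$ by $gf=-\rr$. The components $g_a:P_{t(a)}\to X$ and $f_r:X\to P_{t(r)}$ satisfy
\begin{equation}\label{gf}\tag{$i$}
g_af_r=-r_a.
\end{equation}
Moreover $\Hom_\Lambda(X,\Lambda)\cong\Ker(\aaa\cdot)$ is the second syzygy of $DP_k$, and
\[f\cdot\ :\Hom_\Lambda(V,\Lambda)\longrightarrow\Hom_\Lambda(X,\Lambda)\]
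is its projective cover. So this map is surjective, and it is injective exactly when
$\id P_k=\pd DP_k\leq2$. Now put
\[F=f\oplus1_P:T\to V\oplus P,\qquad G=g\oplus1_P:U\oplus P\to T.\]
We conclude that \emph{every morphism from $T$ to a projective module factors through $F$, and that the
factorization is unique if $\id P_k\leq2$.}
\end{observ}

Let $H=\Hom_\Lambda(V\oplus P,U\oplus P)$. We first describe the endomorphisms of $T$.

\begin{lemm}\label{endo}
The linear map
\[\psi:K\oplus H\longrightarrow\End_\Lambda(T),\qquad(\lambda,h)\longmapsto\lambda+FhG\]
is surjective, and its kernel is $\{(0,h)\mid Fh=0\}$. If $\id P_k\leq2$, then $\psi$ is bijective.
\end{lemm}

\begin{proof}
The map $G$ is surjective, and $\Ker G\cong P_k$ is one dimensional since $\aaa\neq0$.

Let $x\in\End_\Lambda(T)$. Lift it to an endomorphism $y$ of the projective module $U\oplus P$, so that
$yG=Gx$. Then $y$ preserves $\Ker G$ and acts on it by a scalar $\lambda$. Thus $y-\lambda$ factors
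through $G$, and Observation \ref{observ} gives $y-\lambda=GFh$ for some $h\in H$. It follows that
$Gx=G(\lambda+FhG)$, and so $x=\psi(\lambda,h)$.

Suppose that $\lambda+FhG=0$. Then $(\lambda+GFh)G=0$, so $\lambda+GFh$ maps $U\oplus P$ into
$\Ker G\cong P_k$. Since $\Hom_\Lambda(P_i,P_k)=0$ for $i\neq k$, we get $\lambda+GFh=0$.
Restricting to $\Ker G$ gives $\lambda=0$, and then $Fh=0$. If $\id P_k\leq2$, this forces $h=0$ by
Observation \ref{observ}.
\end{proof}

Next we describe $\Gamma$ by the same data. Label the summands $P_{t(r)}$ and $P$ of $V\oplus P$ by
$u=\rho_r^*$ and $u=\ep$, and the summands $P_{t(a)}$ and $P$ of $U\oplus P$ by $v=a^*$ and $v=\ep$.
An element $h\in H$ is then a matrix $(h_{uv})$ with entries
\[h_{\rho_r^*,a^*}\in e_{t(r)}Be_{t(a)},\qquad h_{\rho_r^*,\ep}\in e_{t(r)}B,\qquad
h_{\ep,a^*}\in Be_{t(a)},\qquad h_{\ep,\ep}\in B.\]
The relations $R^\circ$ hold in $\Gamma$, so the inclusion $Q^\circ\subset Q^*$ induces a homomorphism
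$\iota:B\to\ep\Gamma\ep$.

\begin{lemm}\label{path}
The linear map
\[\sigma:K\oplus H\longrightarrow\Gamma,\qquad(\lambda,h)\longmapsto\lambda+\sum_{u,v}u\,\iota(h_{uv})\,v\]
is surjective, and there is an algebra homomorphism $\phi:\Gamma\to\End_\Lambda(T)$ such that
$\phi(\sigma(\lambda,h))=\psi(\lambda,h)$ for all $(\lambda,h)$.
\end{lemm}

\begin{proof}
We first define $\phi$ on the ordinary path algebra $KQ^*$. Send $e_k$ to the projection onto $X$,
the vertices and arrows of $Q^\circ$ to their classes in $B=\End_\Lambda(P)$, and put
$\phi(a^*)=g_a$ and $\phi(\rho_r^*)=f_r$.

A path $p\neq e_k$ of $Q^*$ has the form $p=uqv$, where $u$ and $v$ are labels as above and $q$ is a
(possibly trivial) path with both ends in $Q^\circ$. Every passage of $q$ through $k$ is a subpath
$a^*\rho_r^*$. Replacing each of these by $-r_a$, we obtain an element $b\in B$.
The relations of $\Gamma$ and the equalities \eqref{gf} give, respectively,
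\begin{equation}\label{normal}\tag{$ii$}
p=u\,\iota(b)\,v\ \text{ in }\Gamma,\qquad\phi(p)=\phi(u)\,b\,\phi(v)\ \text{ in }\End_\Lambda(T).
\end{equation}
If $p$ has length at least $2n+2$, then $b$ is the class of a product of at least $n$ elements of $\mm$,
and hence $b=0$.

By the first equality in \eqref{normal}, all long paths vanish in $\Gamma$. Since the defining ideal is
closed, $\Gamma$ is spanned by finitely many paths. The image of $\sigma$ contains each path $p\neq e_k$
by the same equality, and it contains $e_k=1-\ep$. Thus $\sigma$ is surjective.

By the second equality, $\phi$ kills all long paths. So it extends continuously to $\widehat{KQ^*}$,
where $\End_\Lambda(T)$ is discrete. On $\widehat{KQ^\circ}$ the extension is the projection onto $B$.
It therefore kills $R^\circ$, and it kills $a^*\rho_r^*+r_a$ by \eqref{gf}. Hence it induces
$\phi:\Gamma\to\End_\Lambda(T)$, with $\phi(\iota(b))=b$ for $b\in B$.
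Finally, the $\phi(u)$ are the components of $F$ and the $\phi(v)$ are those of $G$, so
$\phi(\sigma(\lambda,h))=\lambda+FhG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the two lemmas, the composite
\[K\oplus H\xrightarrow{\ \sigma\ }\Gamma\xrightarrow{\ \phi\ }\End_\Lambda(T)\]
is bijective and $\sigma$ is surjective. Hence $\sigma$ is bijective, and so is the algebra homomorphism
$\phi$.
\end{proof}

\section{Application}
An example at the end of \cite[Section 3]{M} shows that Theorem \ref{main} can fail when
$\id P_k>2$. Our lemmas imply that it always fails in that case. We keep the above notation and put
\[L=\Big\{z=(z_r)_r\in\bigoplus_re_{t(r)}B\ \Big|\ \sum_rr_az_r=0\text{ for all }a\Big\},\qquad
z^*=\sum_r\rho_r^*\,\iota(z_r)\in\Gamma.\]
Relations of the form $z^*$ are to be expected from Oppermann's rule \cite{O}, under which an arrow of
degree 2 leaving $k$ becomes an arrow of degree 1.

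\begin{theorem}\label{converse}
With no assumption on $\id P_k$, the following statements hold.
\begin{itemize}
\item[(1)] $\End_\Lambda(T_k)\cong\Gamma/\langle z^*\mid z\in L\rangle$.
\item[(2)] $\End_\Lambda(T_k)\cong\Gamma$ if and only if $\id P_k\leq2$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\Hom_\Lambda(V,\Lambda)=\Hom_\Lambda(V,P)=\bigoplus_re_{t(r)}B$. Since $gf=-\rr$ and $g$ is
surjective, $L$ is the kernel of the map $f\cdot$ in Observation \ref{observ}. In particular, $L=0$ if and
only if $\id P_k\leq2$.

(1) By Lemmas \ref{endo} and \ref{path}, $\phi$ is surjective and its kernel consists of the elements
$\sigma(0,h)$ with $Fh=0$. This condition says that the row $u=\ep$ of $h$ is zero and that the rest of
each column belongs to $L$. So every element of $\Ker\phi$ is a sum of elements $z^*v$ with $z\in L$.
Conversely, $\phi(z^*)=fz=0$ for $z\in L$.

(2) One direction is Theorem \ref{main}. Suppose that $\id P_k>2$, and take $0\neq z\in L$.
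The construction of the homomorphism $\phi$ in Lemma \ref{path} uses no property of $(X,g,f)$ other than
\eqref{gf}. We may thus apply it to $(V,-\rr,1_V)$, and we obtain a homomorphism
$\Gamma\to\End_\Lambda(V\oplus P)$ which sends $z^*$ to $z:V\to P$. Hence $z^*$ is a nonzero element of
$\Ker\phi$, and $\dim_K\End_\Lambda(T_k)<\dim_K\Gamma$.
\end{proof}

\begin{exam}
In Mizuno's example, $Q$ is $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4\xrightarrow{d}5$ with
$R=\{ab,bcd\}$ and $k=1$. Here $L=\{z\in e_3B\mid bz=0\}$ is spanned by $cd$. So $\End_\Lambda(T_1)$ has
the relations $bcd$, $a^*\rho^*+b$ and $\rho^*cd$. Eliminating $b$ leaves the quiver
$2\xrightarrow{a^*}1\xrightarrow{\rho^*}3\xrightarrow{c}4\xrightarrow{d}5$ with the single relation
$\rho^*cd$, in agreement with \cite{M}.
\end{exam}

\end{document}
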